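\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\setlist[enumerate]{label=(\roman*), leftmargin=*, widest=iii}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\enpar}[1]{\Bigl(#1\Bigr)}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TL}{\mathcal{T}}
\newcommand{\Dt}{\mathcal{D}}
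\newcommand{\St}{\mathcal{S}}
\newcommand{\It}{\mathcal{I}}
\newcommand{\Mt}{\mathcal{M}}
\newcommand{\Nt}{\mathcal{N}}
\newcommand{\Bt}{\mathcal{B}}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\sgn}{sign}

\title[Unconditional structure of vector-valued Hardy spaces]{Uniqueness of unconditional structure in vector-valued Hardy spaces: the full range of indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the Hardy space $H_p(\DD,\ell_q)$, $0<p,q<\infty$, has a unique unconditional basis, up to normalization, equivalence and permutation, if and only if both $p$ and $q$ belong to $(0,1)\cup\{2\}$. The case $p<1$, $q=2$ is due to Albiac and Ansorena. We also show that $\ell_2$ is the only Banach space $\XX$ with a symmetric basis for which some $H_p(\DD,\XX)$ has a unique unconditional basis. In particular, uniqueness does not pass from $\ell_1$ to $H_p(\DD,\ell_1)$. Our methods also give that $\ell_2(\ell_q)$ has a unique unconditional basis for $0<q<1$.
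\end{abstract}
\maketitle

\section{Introduction}\noindent
A quasi-Banach space is said to have a \emph{unique unconditional basis} if it has a normalized unconditional basis and any two such bases are equivalent after a permutation. By a theorem of Lindenstrauss and Zippin \cite{LZ}, the only Banach spaces with a symmetric basis that have this property are $c_0$, $\ell_1$ and $\ell_2$. Bourgain, Casazza, Lindenstrauss and Tzafriri \cite{BCLT} found that its behaviour under the formation of vector-valued spaces is delicate: $\ell_1(\ell_2)$ has it and $\ell_2(\ell_1)$ does not. We refer to \cite{AA26} for the present state of the locally convex theory.

Examples are more abundant without local convexity. They include $\ell_p$, $\ell_p(\ell_1)$ and $\ell_p(\ell_2)$ for $0<p<1$ (see \cite{K77,AKL,AL}). Wojtaszczyk, who had constructed unconditional bases in the Hardy spaces $H_p$, $0<p<1$, in \cite{W84}, proved in \cite{W97} that they are unique, building on \cite{KLW}. The space $H_p\oplus\ell_2$ was added to the list in \cite{AAW}.

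Given a complex quasi-Banach space $\XX$ and $0<p<\infty$, let $H_p(\DD,\XX)$ consist of the $\XX$-valued power series $f$ converging on the unit disc $\DD$ with
\[
\norm{f}=\sup_{0<r<1}\enpar{\int_\TT\norm{f(rz)}_\XX^p\,dm(z)}^{1/p}<\infty,
\]
where $m$ is the Haar measure of the circle $\TT$. Albiac and Ansorena \cite{AA24} asked what can be said about the uniqueness of unconditional basis in these spaces, and settled the case of a Hilbertian target.

\begin{theorem}[{\cite[Theorem 1.1]{AA24}}]\label{thm:AA}
If $0<p<1$, then $H_p(\DD,\ell_2)$ has a unique unconditional basis.
\end{theorem}

To our knowledge, no other infinite-dimensional target has been treated. Our main result answers the question for all the spaces $\ell_q$ and all $p$.

\begin{theorem}\label{thm:main}
Let $0<p,q<\infty$. The space $H_p(\DD,\ell_q)$ has a unique unconditional basis if and only if
\[
p\in(0,1)\cup\{2\}\quad\text{and}\quad q\in(0,1)\cup\{2\}.
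\]
\end{theorem}

For locally convex targets we obtain a theorem of Lindenstrauss--Zippin type. It needs no geometric assumption such as the UMD property.

\begin{theorem}\label{thm:symmetric}
Let $0<p<\infty$ and $\XX$ be a Banach space with a symmetric basis. Then $H_p(\DD,\XX)$ has a unique unconditional basis if and only if $\XX\simeq\ell_2$ and $p\in(0,1)\cup\{2\}$.
\end{theorem}

Two cases go against the pattern suggested by earlier work. The first is the failure of uniqueness in $H_p(\DD,\ell_1)$, $0<p<1$. It contrasts with the uniqueness in $\ell_p(\ell_1)$, and in the direct sum of copies of $\ell_1$ in the sense of the canonical basis of $H_p$ (see \cite{AA22c} and the last paragraph of \cite{AA24}). The second is the uniqueness in $H_2(\DD,\ell_q)$, $0<q<1$, where the usual method of large coefficients does not suffice. The argument we use there also applies to mixed-norm sequence spaces with outer index $2$. The known positive results on $\ell_p(\ell_q)$, $p\neq q$, have $p\le 1$ or a $c_0$-sum outside (see \cite[Section 3]{AA22b}), and we have not found the following in the literature.

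\begin{theorem}\label{thm:mixed}
If $0<q<1$, then $\ell_2(\ell_q)$ has a unique unconditional basis.
\end{theorem}

Section~\ref{sect:lattice} gathers the lattice estimates we need. In Section~\ref{sect:model} we identify $H_p(\DD,\XX)$ with a lattice indexed by dyadic intervals. Sections~\ref{sect:unique} and~\ref{sect:nonunique} deal with uniqueness and non-uniqueness in these lattices, and Section~\ref{sect:proofs} completes the proofs. Scalars are complex. The symbols $\lesssim$ and $\approx$ denote inequality and equivalence up to multiplicative constants.

\section{Complemented unconditional bases in sequence spaces}\label{sect:lattice}\noindent
A \emph{sequence space} over a countable set $\It$ will be a quasi-Banach space $\LL\subseteq\CC^\It$ in which the unit vectors $(e_i)_{i\in\It}$ are a normalized $1$-unconditional basis. Every normalized unconditional basis is equivalent to the unit vector basis of a sequence space. For $\Gamma\subseteq\It$ we put $\LL|_\Gamma=[e_i\colon i\in\Gamma]$. We write $\YY\sim\LL$ if the unit vector bases of $\YY$ and $\LL$ are permutatively equivalent, and $\YY\sqsubseteq\LL$ if $\YY\sim\LL|_\Gamma$ for some $\Gamma$. Thus $\LL$ has a unique unconditional basis if and only if $\YY\sim\LL$ for every sequence space $\YY\simeq\LL$.

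For $0<s\le1$, we say that a lattice is \emph{$s$-convex} if
\[
\norm{\enpar{\sum_j\abs{f_j}^s}^{1/s}}^s\le\sum_j\norm{f_j}^s
\]
for all finite families $(f_j)$. It is then $s'$-convex for all $s'<s$, and $\norm{\cdot}^s$ is subadditive. A sequence space is \emph{admissible} if it is $s$-convex for some $s$. Banach sequence spaces and the spaces $\ell_q$ are admissible. We will use two known results.

\begin{theorem}[{\cite[Theorems 3.3 and 4.2]{K84}}]\label{thm:Kalton}
Let $\LL$ be an admissible sequence space and $\YY$ be a sequence space isomorphic to a subspace of $\LL$. Every bounded operator $T$ from $\YY$ to $\LL$, or from $\LL$ to $\YY$, satisfies
\[
\norm{\enpar{\sum_j\abs{Tf_j}^2}^{1/2}}\lesssim\norm{\enpar{\sum_j\abs{f_j}^2}^{1/2}}
\]
for all finite families $(f_j)$.
\end{theorem}

\begin{theorem}[{\cite[Section 2]{AA22b}, \cite[Corollary 1]{Wojtowicz}}]\label{thm:SB}
Let $\YY$ and $\LL$ be sequence spaces. If $\LL^N\sqsubseteq\YY^N$ for some $N\in\NN$, then $\LL\sqsubseteq\YY$. If $\LL\sqsubseteq\YY$ and $\YY\sqsubseteq\LL$, then $\YY\sim\LL$.
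\end{theorem}

Let $\LL$ be an admissible sequence space over $\It$. A \emph{factorization through $\LL$} consists of a sequence space $\YY$ over a set $\Mt$ and bounded operators $A\colon\YY\to\LL$ and $B\colon\LL\to\YY$ with $BA=\mathrm{Id}_\YY$. We attach to it the nonnegative families
\[
x_m(i)=\abs{(Ae_m)(i)},\quad x_m^*(i)=\abs{(Be_i)(m)},\quad u_m(i)=x_m(i)\,x_m^*(i),
\]
for $m\in\Mt$ and $i\in\It$, and the sets
\[
\Mt_\delta=\{m\in\Mt\colon\norm{u_m}_\infty<\delta\},\quad\delta>0.
\]
We write $\av{x^*,f}=\sum_i x^*(i)f(i)$. The next two lemmas are a form of the large coefficient technique of \cite{K77,KLW,W97}, combined with square functions as in \cite{CK} and \cite[Section 4]{AA24}.

\begin{lemma}\label{lem:matrix}
For every factorization through $\LL$ there is a constant $K$ such that
\begin{align}
\norm{\enpar{\sum_m\abs{a_m}^2x_m^2}^{1/2}}_\LL&\le K\norm{a}_\YY,\label{eq:A}\\
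\norm{(\av{x_m^*,f_m})_m}_\YY&\le K\norm{\enpar{\sum_m f_m^2}^{1/2}}_\LL\label{eq:B}
\end{align}
for all finitely supported $a$ and all finite families $(f_m)$ of nonnegative vectors of $\LL$. Moreover, $\sum_i u_m(i)\ge1$ for all $m$, and $\sum_m u_m(i)\le K$ for all $i$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:Kalton}, applied to $A$ and the vectors $a_me_m$, gives \eqref{eq:A}. For \eqref{eq:B}, choose $\tilde f_m$ with $|\tilde f_m|=f_m$ and $(B\tilde f_m)(m)=\av{x_m^*,f_m}$, and apply that theorem to $B$ and these vectors. Next, $\sum_iu_m(i)\ge\abs{(BAe_m)(m)}=1$. Finally, every finite partial sum of $\sum_mu_m(i)$ equals $(ADBe_i)(i)$ for a diagonal contraction $D$ on $\YY$.
\end{proof}

Notice that $\norm{x_m}_\LL\le K$ and $\norm{x_m^*}_\infty\le K$.

\begin{lemma}\label{lem:peak}
Suppose that $A(\YY)\subseteq\LL|_\Gamma$. For every $\delta>0$ there is $N\in\NN$ such that $\YY|_{\Mt\setminus\Mt_\delta}\sqsubseteq(\LL|_\Gamma)^N$.
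\end{lemma}

\begin{proof}
For $m\notin\Mt_\delta$ choose $i(m)\in\Gamma$ with $u_m(i(m))\ge\delta$. Both $x_m(i(m))$ and $x_m^*(i(m))$ are at least $\delta/K$. By \eqref{eq:A}, and \eqref{eq:B} with $f_m=\abs{a_m}e_{i(m)}$,
\[
\norm{a}_\YY\approx\norm{\enpar{\sum_m\abs{a_m}^2e_{i(m)}}^{1/2}}_\LL
\]
for $a$ finitely supported in $\Mt\setminus\Mt_\delta$. The map $m\mapsto i(m)$ takes each value at most $K/\delta$ times, so its domain splits into finitely many sets on which it is one-to-one.
\end{proof}

Call a set $H$ \emph{Hilbertian} for a sequence space if the unit vectors indexed by $H$ are equivalent to an orthonormal system.

\begin{proposition}\label{prop:criterion}
An admissible sequence space $\LL$ over $\It$ with $\LL\sim\LL^2$ has a unique unconditional basis under either of the following conditions.
\begin{enumerate}
\item For each factorization through $\LL$, some $\Mt_\delta$ is empty.
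\item For each factorization through $\LL$, some $\Mt_\delta$ is Hilbertian for $\YY$; and $\ell_2\sqsubseteq\LL|_{\It\setminus H}$ whenever $H$ is Hilbertian for $\LL$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\YY\simeq\LL$ be a sequence space. By Lemma~\ref{lem:peak}, $\YY\sqsubseteq\LL^N$ in case (i), and $\YY\sqsubseteq\LL^N\oplus\ell_2\sqsubseteq\LL^{N+1}$ in case (ii). Hence $\YY\sim\LL|_\Gamma$ for some $\Gamma$. An isomorphism from $\LL$ onto $\LL|_\Gamma$ gives a factorization of $\LL$ through itself. By Lemma~\ref{lem:peak} again, $\LL|_{\It\setminus H}\sqsubseteq\YY^{N'}$ for some $N'$, where $H$ is empty in case (i) and Hilbertian in case (ii). In both cases $\LL^{2N'}\sim\LL\sqsubseteq\YY^{2N'}$, and Theorem~\ref{thm:SB} gives $\YY\sim\LL$.
\end{proof}

\section{A lattice structure for vector-valued Hardy spaces}\label{sect:model}\noindent
Throughout this section, $0<p<\infty$ and $\XX$ is an admissible sequence space over $\NN$. Operations on $\XX$-valued functions, including the Hardy--Littlewood maximal operator $M$, act coordinatewise.

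\subsection{Dyadic lattices}
Let $\Dt$ be the set of dyadic intervals contained in $[0,1)$. We write $\lev(J)=k$ if $\abs{J}=2^{-k}$, and $\av{g}_J$ for the mean of $g$ over $J$. Given $z=(z_J)_{J\in\Dt}$ in $\XX^\Dt$, put
\[
Sz=\enpar{\sum_J\abs{z_J}^2\abs{J}^{-2/p}\chi_J}^{1/2},\qquad\norm{z}=\norm{Sz}_{L_p(\XX)}.
\]
The completion of the finitely supported families is an admissible sequence space over $\Dt\times\NN$, which we denote by $\TL_p[\XX]$. Up to the coordinates carrying the constants, it is modelled on the space $H_p(\Dt,\XX)$ of \cite{AA24}. Each \emph{fibre} $\{J\}\times\NN$ spans $\XX$, and each \emph{column} $\Dt\times\{n\}$ spans the scalar space $\TL_p=\TL_p[\CC]$. Using all the dyadic intervals of $\RR$ we obtain a lattice $\TL_p^\RR[\XX]$.

We will often use the following form of the Fefferman--Stein inequality. Let $0<p,q,r<\infty$, $b_{\nu,\kappa}\ge0$, and let $G_{\nu,\kappa}$ be a subset of an interval $J_{\nu,\kappa}$ with $\abs{G_{\nu,\kappa}}\ge\abs{J_{\nu,\kappa}}/2$. Then
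\begin{equation}\label{eq:FS}
\norm{\enpar{\sum_\nu\enpar{\sum_\kappa b_{\nu,\kappa}^r\chi_{J_{\nu,\kappa}}}^{\frac qr}}^{\frac1q}}_p\lesssim
\norm{\enpar{\sum_\nu\enpar{\sum_\kappa b_{\nu,\kappa}^r\chi_{G_{\nu,\kappa}}}^{\frac qr}}^{\frac1q}}_p,
\end{equation}
with a constant depending only on $p$, $q$ and $r$. Indeed, $\chi_{J_{\nu,\kappa}}\le2M\chi_{G_{\nu,\kappa}}$, and $M$ is bounded on $L_{p/s}(\ell_{q/s}(\ell_{r/s}))$ for $s<\min\{p,q,r\}$ (see \cite{FS} and \cite[Theorem 3]{RdF}).

A family $\St$ of dyadic intervals is \emph{sparse} if for each $J\in\St$ the set
\[
E_J=J\setminus\bigcup\{J'\in\St\colon J'\subsetneq J\}
\]
has measure at least $\abs{J}/2$. The sets $E_J$ are pairwise disjoint. If $z$ is supported on the fibres of a sparse family, then
\begin{equation}\label{eq:sparse}
\norm{z}\approx\enpar{\sum_J\norm{z_J}_\XX^p}^{1/p}.
\end{equation}
The lower estimate follows by restricting $Sz$ to the sets $E_J$. For the upper one, bound $\norm{Sz}_\XX^s$ by $\sum_J\norm{z_J}_\XX^s\abs{J}^{-s/p}\chi_J$ and apply \eqref{eq:FS}.

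\begin{lemma}\label{lem:basic}
Put $\LL=\TL_p[\XX]$.
\begin{enumerate}
\item $\LL\sim\TL_p^\RR[\XX]\sim\ell_p(\LL)\sim\LL^2$.
\item Any set of unit vectors of $\LL$ that meets infinitely many fibres contains a sequence equivalent to the canonical basis of $\ell_p$.
\item If $\LL$ embeds complementably in a complemented subspace $\YY$ of $\LL$, then $\YY\simeq\LL$.
\item If $\LL$ has a unique unconditional basis and a sequence space $\YY$ embeds complementably in $\LL$, then $\YY\sqsubseteq\LL$.
\end{enumerate}
\end{lemma}

\begin{proof}
The intervals $[0,2^{-k})$, $k\ge0$, form a sparse family. The remaining members of $\Dt$ split into the dyadic subintervals of the disjoint intervals $[2^{-k-1},2^{-k})$. By \eqref{eq:sparse} and scaling, $\LL\sim\ell_p(\XX)\oplus\ell_p(\LL)$. The same decomposition of each half-line gives $\TL_p^\RR[\XX]\sim\ell_p(\XX)\oplus\ell_p(\LL)$, and (i) follows.

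Any sequence of dyadic intervals with $\abs{J_{k+1}}\le\abs{J_k}/4$ is sparse, so \eqref{eq:sparse} gives (ii). In view of (i), part (iii) is Pe\l czy\'nski's decomposition method. In (iv), parts (i) and (iii) give $\LL\oplus\YY\simeq\LL$, whence $\LL\oplus\YY\sim\LL$.
\end{proof}

\subsection{From analytic functions to dyadic lattices}
If $s\le p$ and $\XX$ is $s$-convex, then
\[
\norm{g}_{\BB_s}=\norm{\abs{g}^{1/s}}_{L_p(\RR,\XX)}^s
\]
is the norm of an order continuous Banach function space $\BB_s$ over $\RR\times\NN$. We denote its K\"othe dual by $\BB_s'$.

Let $(\psi_J)$ be the orthonormal Meyer wavelets on $\RR$, and let $P_+$ and $P_-$ be the Riesz projections onto the positive and the negative frequencies. The map $f\mapsto(P_+f,P_-f)$ sends the span of the wavelets to a dense subspace of $H_p(\CC_+)\oplus H_p(\CC_-)$, where $\CC_\pm$ are the two half-planes (see \cite{Meyer}). If $0<s\le1$, $w$ is an $A_1$ weight, and $f=\sum_Jc_J\psi_J$ is a finite sum, then
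\begin{equation}\label{eq:weighted}
\int_\RR(\abs{P_+f}+\abs{P_-f})^sw\approx\int_\RR\enpar{\sum_J\abs{c_J}^2\abs{J}^{-1}\chi_J}^{s/2}w,
\end{equation}
with constants depending only on $s$ and the $A_1$ constant of $w$. Indeed, both sides are equivalent to the $s$th power of the quasi-norm of $f$ in the weighted Hardy space $H^s(w)$: the left one by \cite{GC}, and the right one by \cite{GCM}.

\begin{proposition}\label{prop:sufficient}
If the basis of $\XX$ is boundedly complete and $M$ is bounded on $\BB_s'$ for some $s$, then $H_p(\DD,\XX)\simeq\TL_p[\XX]$.
\end{proposition}

\begin{proof}
Let $f\in H_p(\DD,\XX)$ have finitely many nonzero coordinates $f_n$. By $s$-convexity, $\norm{f}_\XX^s$ is a supremum of functions $\sum_n\phi_n\abs{f_n}^s$ with $\phi_n\ge0$. So $\log\norm{f}_\XX$ is subharmonic, and $\norm{f}$ is the $L_p(\TT,\XX)$ quasi-norm of the boundary function. For a general $f$, bounded completeness and monotone convergence show that the coordinatewise boundary function belongs to $L_p(\TT,\XX)$. By dominated convergence, the coordinate truncations of $f$ converge to $f$. Thus $H_p(\DD,\XX)$ is the closure of $H_p\otimes c_{00}$ in $L_p(\TT,\XX)$.

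If $\varphi\colon\CC_\pm\to\DD$ is conformal, the map $f\mapsto(\varphi')^{1/p}f\circ\varphi$ identifies this space with the closure $H_\pm$ of $H_p(\CC_\pm)\otimes c_{00}$ in $L_p(\RR,\XX)$. The decomposition $f(z)=g(z^2)+zh(z^2)$ shows that $H_p(\DD,\XX)$ is isomorphic to its square, hence to $H_+\oplus H_-$.

For finitely supported $z\in\TL_p^\RR[\XX]$, put
\[
Uz=\sum_J\abs{J}^{1/2-1/p}(P_+\psi_J,P_-\psi_J)\,z_J\in H_+\oplus H_-.
\]
The range of $U$ is dense. To estimate $U$ we use Rubio de Francia's iteration. Let $(F,G)$ be the pair formed by $Sz$ and the sum of the moduli of the two components of $Uz$, in either order. Let $C$ be the norm of $M$ on $\BB_s'$. Given $\phi\ge0$ in the unit ball of $\BB_s'$, the function $w=\sum_{k\ge0}(2C)^{-k}M^k\phi$ satisfies $\phi\le w$, $\norm{w}_{\BB_s'}\le2$ and $Mw\le2Cw$. By \eqref{eq:weighted},
\[
\sum_n\int F_n^s\phi_n\le\sum_n\int F_n^sw_n\lesssim\sum_n\int G_n^sw_n\le2\norm{G}_{L_p(\XX)}^s.
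\]
Taking the supremum over $\phi$ gives $\norm{F}_{L_p(\XX)}\lesssim\norm{G}_{L_p(\XX)}$. So $U$ extends to an isomorphism, and Lemma~\ref{lem:basic}(i) finishes the proof.
\end{proof}

For $\XX=\ell_q$ and $s<\min\{1,p,q\}$ we have $\BB_s'=L_{(p/s)'}(\ell_{(q/s)'})$, where $M$ is bounded by \cite{FS}. Hence
\begin{equation}\label{eq:model}
H_p(\DD,\ell_q)\simeq\TL_p[\ell_q],\quad 0<p,q<\infty.
\end{equation}

\subsection{The existence of an unconditional basis}
The hypotheses of Proposition~\ref{prop:sufficient} turn out to be necessary. The first step of the proof adapts an argument of Aldous \cite{Aldous}, and yields a form of Garling's analytic UMD property \cite{Garling}. The absorption in the fourth step is in the spirit of \cite{LP}.

\begin{theorem}\label{thm:necessary}
If $H_p(\DD,\XX)$ has an unconditional basis, then the basis of $\XX$ is boundedly complete and $M$ is bounded on $\BB_s'$ for some $s$. Consequently, $H_p(\DD,\XX)\simeq\TL_p[\XX]$.
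\end{theorem}

\begin{proof}
If bounded completeness fails, there are disjointly supported vectors $x_k\in\XX$ with bounded partial sums and $\inf_k\norm{x_k}>0$. The functions $\sum_{k\in A}x_kz^k$, $A\subseteq\NN$, are then uniformly separated in $H_p(\DD,\XX)$, which is impossible in a separable space.

In Steps 1--4, all functions have finitely many nonzero coordinates, and $\norm{\cdot}$ is the quasi-norm of $L_p(\XX)$ over the probability space at hand. Constants depend only on $p$ and $\XX$. Fix $s_0\le p$ such that $\XX$ is $s_0$-convex.

\smallskip\noindent\emph{Step 1.} Let $d_0$ be a constant vector. For $1\le k\le m$, let $d_k$ be a bounded function on $\TT^k$ that extends analytically in its last variable and vanishes at the origin in that variable. We claim that
\begin{equation}\label{eq:Hardy}
\norm{\enpar{\sum_k\abs{d_k}^2}^{1/2}}\lesssim\norm{\sum_kd_k}.
\end{equation}
Passing to Fej\'er means, we may assume that each $d_k$ is a trigonometric polynomial. Put $g_k(z)=d_k(z^{N_1},\dots,z^{N_k})$. For fixed $N_1,\dots,N_{k-1}$ and large $N_k$ this is an analytic polynomial. It tends weakly to zero in $H_p(\DD,\XX)$ as $N_k\to\infty$, since $(z^N)_N$ is weakly null in $H_{\max\{p,2\}}$.

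By a gliding hump argument we can choose $N_1,\dots,N_m$ so that $g_0,\dots,g_m$ are as close as we wish to vectors that are disjointly supported with respect to the unconditional basis. We can also make the ratios $N_{k+1}/N_k$ as large as we wish. As these ratios tend to infinity, the distribution of $(z^{N_1},\dots,z^{N_m})$ converges weakly to the Haar measure of $\TT^m$. Therefore $\norm{\sum_k\pm d_k}\lesssim\norm{\sum_kd_k}$ for all choices of signs. Khintchine's inequality and $s_0$-convexity give \eqref{eq:Hardy}.

\smallskip\noindent\emph{Step 2.} Let $(\varepsilon_k)$ be independent random signs, and let
\[
v_k=v_{k-1}+\alpha_k(\varepsilon_1,\dots,\varepsilon_{k-1})\,\varepsilon_k,\quad 1\le k\le m,
\]
be a martingale with values in $\RR^N$ and $v_0$ constant. Then
\begin{equation}\label{eq:exp}
\norm{\enpar{\sum_{k=1}^m\abs{e^{v_k}-e^{v_{k-1}}}^2}^{1/2}}\lesssim\norm{e^{v_m}}.
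\end{equation}
To see this, realize $\varepsilon_k$ as $\sgn(\operatorname{Re}z_k)$ on $\TT^m$. Let $h$ be the analytic function with $h(0)=0$ whose real part is the Poisson integral of $\sgn(\operatorname{Re}z)$. The functions
\[
F_k=\exp\enpar{v_0+\sum_{i\le k}\alpha_i\,h(z_i)}
\]
satisfy $\abs{F_k}=e^{v_k}$. Apply \eqref{eq:Hardy} to $d_0=F_0$ and $d_k=F_k-F_{k-1}$, and note that $\abs{d_k}\ge\abs{e^{v_k}-e^{v_{k-1}}}$.

\smallskip\noindent\emph{Step 3.} For $n\le N$, let $\St_n\subseteq\Dt$ be finite and sparse, let $g_n\ge0$ be a dyadic step function on $[0,1)$, and let $a_{J,n}\ge0$ for $J\in\St_n$. Suppose that $g_n\ge a_{J,n}$ on a subset of $J$ of measure at least $\abs{J}/16$. We claim that there is a constant $C_0$ such that
\begin{equation}\label{eq:key}
\norm{\Sigma}\le C_0\norm{g},\quad\text{where}\quad\Sigma_n=\enpar{\sum_{J\in\St_n}a_{J,n}^2\chi_J}^{1/2}.
\end{equation}
We may assume that $g_n>0$ for $n\le N$. Let $0<\epsilon<1$ and $w=\max\{g,\epsilon\Sigma\}$. Then
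\[
\exp\av{\log w_n}_J\ge\epsilon^{15/16}a_{J,n},\quad J\in\St_n.
\]
Take random signs $(\rho_k)_{k\ge0}$, independent of each other and of $t\in[0,1)$. Consider the $\RR^N$-valued variable whose $n$th coordinate is
\[
\log w_n(t)+\sum_{J\in\St_n}\rho_{\lev(J)}\,\chi_{E_J}(t),
\]
where $E_J$ refers to the family $\St_n$. Its exponential is at most $e\,w$. Form its martingale by revealing in turn $\rho_0$, the first binary digit of $t$, $\rho_1$, the second digit, and so on.

Suppose that $t\in J\in\St_n$ and $\lev(J)=k$. The sets $E_{J'}$ with $\lev(J')<k$ do not meet $J$. So, just before $\rho_k$ is revealed, the $n$th coordinate of the martingale is $\av{\log w_n}_J$. It then changes by $\pm\abs{E_J}/\abs{J}$, and its exponential changes by at least $\epsilon^{15/16}a_{J,n}/3$. By \eqref{eq:exp},
\[
\epsilon^{15/16}\norm{\Sigma}\lesssim\norm{w}\lesssim\norm{g}+\epsilon\norm{\Sigma}.
\]
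A small enough $\epsilon$ gives \eqref{eq:key}.

\smallskip\noindent\emph{Step 4.} Fix $s\le s_0$ with $C_0^s\le3/2$. Under the hypotheses of Step 3, inequality \eqref{eq:key} applied to $g^{1/s}$ reads
\begin{equation}\label{eq:keys}
\norm{\enpar{\enpar{\sum_{J\in\St_n}a_{J,n}^{2/s}\chi_J}^{s/2}}_n}_{\BB_s}\le\frac32\norm{g}_{\BB_s}.
\end{equation}
Let $g\ge0$ be a dyadic step function and $G$ be its dyadic maximal function on $[0,1)$. We work in one coordinate and omit the index $n$. Build a family $\St(g)$ by starting with $[0,1)$ and adding, for each selected $J$, the maximal dyadic intervals $J'\subseteq J$ with $\av{g}_{J'}>2\av{g}_J$. This family is finite and sparse, and
\begin{equation}\label{eq:stopping}
G\le2\max_{J\in\St(g)}\av{g}_J\chi_J.
\end{equation}

Let $J\in\Dt$ with $\lambda=\av{g}_J>0$. The maximal dyadic subintervals of $J$ on which the mean of $g$ exceeds $4\lambda$ have mean at most $8\lambda$, and $g\le4\lambda$ on the rest of $J$. So, if $h=\max\{2g,G/4\}$,
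\[
\lambda\abs{J}=\int_Jg\le\frac\lambda2\abs{J}+8\lambda\abs{J\cap\{h>\lambda\}}.
\]
Thus $h\ge\av{g}_J$ on a set of measure at least $\abs{J}/16$ in $J$. By \eqref{eq:keys} and \eqref{eq:stopping},
\[
\norm{G}_{\BB_s}\le3\norm{h}_{\BB_s}\le6\norm{g}_{\BB_s}+\tfrac34\norm{G}_{\BB_s},
\]
whence $\norm{G}_{\BB_s}\le24\norm{g}_{\BB_s}$.

Now take any finite sparse family $\St$ in each coordinate, and put
\[
\Phi=\sum_{J\in\St}\av{g}_J\chi_J,\qquad b_J=\sum_{J'\in\St,\ J'\supseteq J}\av{g}_{J'}.
\]
We have $\Phi\ge b_J$ on $J$. Let $J_1\supsetneq\dots\supsetneq J_d$ be the members of $\St$ containing a point $t$, and let $k\in\NN$. If $d\le k$, then $\Phi(t)\le kG(t)$. Otherwise $\Phi(t)\le kG(t)+b_{J_{d-k}}$, and $b_{J_{d-k}}\le b_{J_i}$ for $i>d-k$. In both cases
\[
\Phi\le kG+k^{-s/2}\enpar{\sum_{J\in\St}b_J^{2/s}\chi_J}^{s/2}.
\]
By \eqref{eq:keys}, $\norm{\Phi}_{\BB_s}\le24k\norm{g}_{\BB_s}+\frac32k^{-s/2}\norm{\Phi}_{\BB_s}$. A large enough $k$ gives $\norm{\Phi}_{\BB_s}\lesssim\norm{g}_{\BB_s}$.

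\smallskip\noindent\emph{Step 5.} By density, the operators $g\mapsto\Phi$ are uniformly bounded on $\BB_s$. They are self-adjoint, so they are uniformly bounded on $\BB_s'$. By \eqref{eq:stopping}, they dominate half the dyadic maximal function on $[0,1)$ truncated to finitely many levels and coordinates. By monotone convergence, the dyadic maximal operator on $[0,1)$ is bounded on $\BB_s'$.

Translating and dilating, and using that $\BB_s$ is the $\ell_{p/s}$-sum of its restrictions to the members of a partition of $\RR$, we infer that the maximal operator of any dyadic grid of $\RR$ is bounded on $\BB_s'$. Finally, $M$ is dominated by a multiple of the sum of two such operators.
\end{proof}

\section{Dyadic lattices with a unique unconditional basis}\label{sect:unique}\noindent
If both indices are less than one, the basis of $\TL_p[\ell_q]$ is strongly absolute in the sense of \cite{KLW}, and the known methods apply.

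\begin{proposition}\label{prop:small}
If $0<p,q<1$, then $\TL_p[\ell_q]$ has a unique unconditional basis.
\end{proposition}

\begin{proof}
Let $z\in\TL_p[\ell_q]$, $\lambda>0$, and let $\Bt$ be a finite set of intervals with $\norm{z_J}_q>\lambda$ for $J\in\Bt$. The lengths of the dyadic intervals containing a point decrease geometrically, so
\[
\norm{z}^p\ge\lambda^p\int\max_{J\in\Bt}\frac{\chi_J}{\abs{J}}\ge\frac{\lambda^p}{2}\int\sum_{J\in\Bt}\frac{\chi_J}{\abs{J}}=\frac{\lambda^p\abs{\Bt}}{2}.
\]
Thus $(\norm{z_J}_q)_J$ belongs to weak $\ell_p$, and $\norm{z}_{\ell_r}\lesssim\norm{z}$ for $\max\{p,q\}<r<1$. For any factorization through $\TL_p[\ell_q]$, Lemma~\ref{lem:matrix} gives
\[
1\le\sum_iu_m(i)\le\norm{u_m}_\infty^{1-r}K^r\norm{x_m}_{\ell_r}^r\lesssim\norm{u_m}_\infty^{1-r}.
\]
So some $\Mt_\delta$ is empty. Apply Proposition~\ref{prop:criterion} and Lemma~\ref{lem:basic}(i).
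\end{proof}

For $p=2$ the sets $\Mt_\delta$ need not be empty, since each column spans a Hilbert space. We will show that this is essentially the only way in which small coefficients occur. The idea of cutting each vector at a median is borrowed from the study of left- and right-dominant bases in \cite{CK}.

\begin{theorem}\label{thm:diffuse}
Let $0<q<1$. For every factorization through $\TL_2[\ell_q]$ there is $\delta>0$ such that $\Mt_\delta$ is Hilbertian for $\YY$.
\end{theorem}

\begin{proof}
Write $E=L_2(\ell_q)$, and regard $Sz$ as a function of $(t,n)\in[0,1)\times\NN$. The lattice $\TL_2[\ell_q]$ is $2$-concave and $\inf_m\norm{x_m}>0$. So \eqref{eq:A} gives $\norm{a}_2\le C\norm{a}_\YY$ for some constant $C$. In the rest of the proof, implicit constants depend only on $q$ and $K$.

Let $N\in\NN$, to be chosen at the end. For $m\in\Mt_\delta$ and $J\in\Dt$,
\[
\sum_nu_m(J,n)\le\delta^{1-q}K^q\sum_nx_m(J,n)^q\le\delta^{1-q}K^{2q}.
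\]
Choose $\delta$ so that
\begin{equation}\label{eq:smallfibre}
\sum_nu_m(J,n)\le\frac1{16N},\quad m\in\Mt_\delta,\ J\in\Dt.
\end{equation}
Let $F\subseteq\Mt_\delta$ be finite, and let $\gamma$ be the maximum of $\norm{a}_\YY$ over the vectors $a$ supported on $F$ with $\norm{a}_2=1$. We must bound $\gamma$ independently of $F$. Fix a nonnegative maximizer $a$. From now on $m$ runs over its support. Put
\[
T=\enpar{\sum_ma_m^2(Sx_m)^2}^{1/2},\qquad\sigma_m=\frac{a_m^2(Sx_m)^2}{T^2},
\]
with $\sigma_m=0$ where $T=0$. Then $\sum_m\sigma_m\le1$, and $\norm{T}_E\le K\gamma$ by \eqref{eq:A}.

For $(J,n)$ in the support of $u_m$, let $\mu_m(J,n)\in(0,1]$ be a median of $\sigma_m(\cdot,n)$ on $J$. Let $\pi_m\in(0,1]$ be a median of $\mu_m$ with respect to the weight $u_m$. Let $x_m^+$ and $x_m^-$ be the restrictions of $x_m$ to $\{\mu_m\ge\pi_m\}$ and $\{\mu_m\le\pi_m\}$, respectively. Then $\av{x_m^*,x_m^\pm}\ge1/2$. If $x_m^+(J,n)\neq0$, then $\sigma_m(\cdot,n)\ge\pi_m$ on at least half of $J$. If $x_m^-(J,n)\ne0$, then $\sigma_m(\cdot,n)\le\pi_m$ on at least half of $J$.

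Let $(\xi_m)$ be independent $\{0,1\}$-valued random variables with $\EE\xi_m=\pi_m$. Define a random vector $b$ by
\[
b_m=\xi_m\,\pi_m^{-1/2}a_m.
\]
We estimate $\EE\norm{b}_\YY^2$ from below using $x_m^-$, and from above using $x_m^+$.

\smallskip\noindent\emph{Lower estimate.} Put
\[
V=\sum_m\sigma_m\chi_{\{\sigma_m\le\pi_m\}},\qquad W=\sum_m\frac{\xi_m}{\pi_m}\sigma_m\chi_{\{\sigma_m\le\pi_m\}}.
\]
Apply \eqref{eq:B} with $f_m=a_mx_m^-$, and then \eqref{eq:FS} with $\nu=n$, $\kappa=(m,J)$ and the sets $J\cap\{\sigma_m(\cdot,n)\le\pi_m\}$. This gives
\begin{equation}\label{eq:left}
\gamma\lesssim\norm{TV^{1/2}}_E.
\end{equation}
At each point, $\EE W=V\le1$ and $\EE W^2\le V^2+V\le2V$. Since $y\le4y^{q/2}+y^2/4$ for $y\ge0$, we obtain $V\le8\,\EE W^{q/2}$. Hence, for $0<\epsilon<1$,
\[
V^{q/2}\le\epsilon^{q/2}+\frac V\epsilon\le\epsilon^{q/2}+\frac8\epsilon\,\EE W^{q/2}.
\]
Multiply by $T^q$, sum over $n$, and take norms in $L_{2/q}$. Since $T^2W\le\sum_mb_m^2(Sx_m)^2$, Minkowski's inequality and \eqref{eq:A} give
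\[
\norm{TV^{1/2}}_E^q\le\epsilon^{q/2}K^q\gamma^q+\frac{8K^q}{\epsilon}\,\EE\norm{b}_\YY^q.
\]
Taking $\epsilon$ small and using \eqref{eq:left}, we get $\gamma^q\lesssim\EE\norm{b}_\YY^q$. By Jensen's inequality,
\begin{equation}\label{eq:lower}
\gamma^2\lesssim\EE\norm{b}_\YY^2.
\end{equation}

\smallskip\noindent\emph{A partition.} Fix $m$, and assign to each $J\in\Dt$ the mass $\sum_nx_m^*(J,n)x_m^+(J,n)$. Take finitely many intervals of total mass at least $1/4$ and order them by their midpoints, which are distinct. By \eqref{eq:smallfibre}, we can form $N$ consecutive groups, each of mass between $1/(8N)$ and $1/(4N)$. Let $Q_{m,k}$ be the convex hull of the midpoints in the $k$th group. The sets $Q_{m,1},\dots,Q_{m,N}$ are pairwise disjoint.

If $J$ is in the $k$th group, then $\abs{J\cap Q_{m,k}}\ge\abs{J}/2$ unless $Q_{m,k}$ lies in the interior of $J$. At most one member of the group is of the latter kind. Indeed, two of them would be nested, and the midpoint of the larger one cannot be interior to the smaller one. Discard that member, and let $x_{m,k}$ be the restriction of $x_m^+$ to the fibres of the remaining ones. Then
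\[
\av{x_m^*,x_{m,k}}\ge\frac1{16N}.
\]

\smallskip\noindent\emph{Upper estimate.} Choose the indices $k(m)$ uniformly at random in $\{1,\dots,N\}$, independently of each other and of $(\xi_m)$. Put $g_m(t)=\norm{Sx_m^+(t,\cdot)}_q$. We use \eqref{eq:B} with $f_m=b_mx_{m,k(m)}$, then the inclusion $\ell_q\subseteq\ell_2$, and then \eqref{eq:FS} with $\nu=(m,n)$, $\kappa=J$ and the sets $J\cap Q_{m,k(m)}$. We obtain
\[
\norm{b}_\YY\lesssim N\norm{\enpar{\sum_{m,n}b_m^q\,Sx_{m,k(m)}(\cdot,n)^q}^{1/q}}_2\lesssim N\norm{\enpar{\sum_mY_m}^{1/q}}_2,
\]
where $Y_m=b_m^q\,g_m^q\,\chi_{Q_{m,k(m)}}$. For fixed $t$ the variables $Y_m(t)$ are nonnegative and independent, and
\[
\EE Y_m\le\frac1N\pi_m^{1-q/2}a_m^qg_m^q,\qquad\EE Y_m^{2/q}\le\frac1Na_m^2g_m^2.
\]
Rosenthal's inequality \cite{Rosenthal} states that
\[
\EE\enpar{\sum_mY_m}^{2/q}\lesssim\enpar{\sum_m\EE Y_m}^{2/q}+\sum_m\EE Y_m^{2/q}.
\]
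Integrating in $t$ and using $\norm{g_m}_2\le K$, we get
\[
\EE\norm{b}_\YY^2\lesssim N^{2-2/q}\norm{R}_2^2+N,\quad\text{where}\quad R^q=\sum_m\pi_m^{1-q/2}a_m^qg_m^q.
\]
By \eqref{eq:FS} with $\nu=(m,n)$, $\kappa=J$ and the sets $J\cap\{\sigma_m(\cdot,n)\ge\pi_m\}$,
\[
\norm{R}_2\lesssim\norm{\enpar{\sum_{m,n}\pi_m^{1-q/2}\sigma_m^{q/2}T^q\chi_{\{\sigma_m\ge\pi_m\}}}^{1/q}}_2
\le\norm{\enpar{\sum_{m,n}\sigma_mT^q}^{1/q}}_2\le\norm{T}_E.
\]
Together with \eqref{eq:lower}, this yields
\[
\gamma^2\le C_1\bigl(N^{2-2/q}\gamma^2+N\bigr),
\]
where $C_1$ depends only on $q$ and $K$. Since $q<1$, we can choose $N$ with $C_1N^{2-2/q}\le1/2$. Then $\gamma^2\le2C_1N$ for every $F$.
\end{proof}

\begin{theorem}\label{thm:two}
If $0<q<1$, then $\TL_2[\ell_q]$ and $\ell_2(\ell_q)$ have a unique unconditional basis.
\end{theorem}

\begin{proof}
The fibres of a sequence of disjoint intervals span $\ell_2(\ell_q)$ in $\TL_2[\ell_q]$. A factorization through this band is also one through $\TL_2[\ell_q]$, with the same families $u_m$. So the conclusion of Theorem~\ref{thm:diffuse} holds for both lattices. A Hilbertian set $H$ meets each fibre in a finite set. Choosing a unit vector outside $H$ in the fibre of each of the disjoint intervals, we get a copy of $\ell_2$. Both lattices are permutatively equivalent to their squares, so Proposition~\ref{prop:criterion}(ii) applies.
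\end{proof}

\section{Dyadic lattices with more than one unconditional basis}\label{sect:nonunique}\noindent
Our main tool is a rigidity property of the dyadic tree. Let $\Dt_{\le w}$ be the set of intervals of $\Dt$ of level at most $w$. A \emph{branch} of $\Dt_{\le w}$ is the set of its $w+1$ members that contain a given point. Given a map
\[
\pi\colon\Dt_{\le w}\to\Dt\times\NN,\quad\pi(I)=(\tau(I),n(I)),
\]
put $c(I)=\lev(\tau(I))-\lev(I)$. When $\pi$ is regarded as a map into the index set of $\TL_p[\ell_1]$, the \emph{label} of $I$ is $(n(I),c(I))$. In the case of $\TL_p[\ell_2]$, the label of $I$ is $c(I)$.

\begin{lemma}\label{lem:labels}
Let $q\in\{1,2\}$, $0<p\le1$ with $p<q$, and $C\ge1$. There is $r\in\NN$ with the following property. If $w\in\NN$, $\pi$ is one-to-one, and the family $(e_I)_{I\in\Dt_{\le w}}$ in $\TL_p$ is $C$-equivalent to $(e_{\pi(I)})_{I\in\Dt_{\le w}}$ in $\TL_p[\ell_q]$, then some branch carries at most $r$ different labels.
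\end{lemma}

\begin{proof}
Let $k\in\NN$, to be chosen later, and pick $r$ with $k(1-1/k)^r\le1/2$. Suppose that every branch carries more than $r$ labels. Colour the labels independently and uniformly at random with $k$ colours. A given branch misses some colour with probability at most $1/2$. So there is a colouring for which the points whose branch contains all the colours form a set of measure at least $1/2$.

Let $\Bt_i$ be the set of maximal intervals whose label has colour $i$. The members of $\Bt_i$ are disjoint, and their total length lies between $1/2$ and $1$. In $\TL_p$, the vectors $v_i=\sum_{I\in\Bt_i}\abs{I}^{1/p}e_I$ satisfy
\[
\norm{v_i}\ge2^{-1/p},\qquad\norm{\sum_{i=1}^kv_i}\le\sqrt k.
\]
Let $v_i'\in\TL_p[\ell_q]$ be the vector corresponding to $v_i$. Put
\[
f_I=\enpar{\frac{\abs{I}}{\abs{\tau(I)}}}^{1/p}\chi_{\tau(I)}=2^{c(I)/p}\chi_{\tau(I)},\qquad F_i=\max_{I\in\Bt_i}f_I.
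\]
Since $q\le2$, we have $\norm{Sv_i'}_q^q\le\sum_{I\in\Bt_i}f_I^q\le F_i^{q-p}\sum_{I\in\Bt_i}f_I^p$. Also, $\int\sum_{I\in\Bt_i}f_I^p\le1$. By H\"older's inequality,
\[
C^{-1}2^{-1/p}\le\norm{v_i'}\le\norm{F_i}_p^{1-p/q}.
\]
So $\norm{F_i}_p\ge\beta$, where $\beta>0$ depends only on $C$, $p$ and $q$.

Fix $t$. For each $i$ with $F_i(t)>0$, choose $I_i\in\Bt_i$ with $f_{I_i}(t)=F_i(t)$. The intervals $I_i$ have different colours, hence different labels. If $q=2$, the nonzero numbers $F_i(t)$ are therefore distinct integer powers of $2^{1/p}\ge2$, so their maximum is at least half their sum. If $q=1$, the same holds among the indices $i$ with a common value of $n(I_i)$. In both cases,
\[
\norm{S\enpar{\sum_iv_i'}(t)}_q\ge\frac12\sum_iF_i(t).
\]
By the reverse Minkowski inequality for $p\le1$,
\[
C\sqrt k\ge\norm{\sum_iv_i'}\ge\frac12\sum_i\norm{F_i}_p\ge\frac{\beta k}{2}.
\]
This is false if $k>(2C/\beta)^2$.
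\end{proof}

In $\ell_1$ we can replace a coordinate with an average of many coordinates. This allows us to remove levels from every column without changing the isomorphic type of the space.

\begin{theorem}\label{thm:ellone}
If $0<p<1$, then $\TL_p[\ell_1]$ does not have a unique unconditional basis.
\end{theorem}

\begin{proof}
The Fermat numbers $d_i=2^{2^i}+1$, $i\ge1$, are pairwise coprime, and $\sum_i1/d_i<1/2$. Put $D_N=d_1\cdots d_N$ and
\[
\Nt=\{(N,\omega)\in\NN\times\ZZ\colon0\le\omega<D_N\}.
\]
For $J\in\Dt$ and $N\in\NN$, let
\[
\Omega_{J,N}=\{0\le\omega<D_N\colon d_i\nmid\lev(J)-\omega\text{ for }i=1,\dots,N\}.
\]
Then $\abs{\Omega_{J,N}}\ge D_N/2$. Let $\YY$ be the band of $\TL_p[\ell_1(\Nt)]$ spanned by the vectors $e_{J,(N,\omega)}$ with $\omega\in\Omega_{J,N}$. Define $A\colon\TL_p[\ell_1]\to\YY$ and $B\colon\YY\to\TL_p[\ell_1]$ by
\[
Ae_{J,N}=\frac1{\abs{\Omega_{J,N}}}\sum_{\omega\in\Omega_{J,N}}e_{J,(N,\omega)},\qquad Be_{J,(N,\omega)}=e_{J,N}.
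\]
We have
\[
S(Az)(t,(N,\omega))\le\frac{2}{D_N}Sz(t,N),\qquad S(By)(t,N)\le\sum_\omega Sy(t,(N,\omega)).
\]
So $\norm{A}\le2$, $\norm{B}\le1$ and $BA=\mathrm{Id}$. By Lemma~\ref{lem:basic}(iii), $\YY\simeq\TL_p[\ell_1]$.

Suppose that a bijection $\pi$ from $\Dt\times\NN$ onto the index set of $\YY$ induces a $C$-equivalence of the bases. Take $r$ from Lemma~\ref{lem:labels}, and put $w=D_r$. For fixed $I$, the vectors $(e_{\pi(I,k)})_{k\in\NN}$ are equivalent to the basis of $\ell_1$. By Lemma~\ref{lem:basic}(ii), they lie in finitely many fibres. Since $\pi$ is one-to-one, there is $k$ such that $\pi(I,k)$ lies in a column $(N,\omega)$ with $N\ge r$ for every $I\in\Dt_{\le w}$.

Apply Lemma~\ref{lem:labels} to $\pi(\cdot,k)$. Some branch carries only the labels $((N_i,\omega_i),c_i)$, $1\le i\le r$, where repetitions are allowed and $N_i\ge r$. By the Chinese remainder theorem, there is $0\le j<w$ with
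\[
j\equiv\omega_i-c_i\pmod{d_i},\quad i=1,\dots,r.
\]
Let $I$ be the interval of level $j$ in that branch, and let $((N_i,\omega_i),c_i)$ be its label. Then $\pi(I,k)=(J,(N_i,\omega_i))$ with $\lev(J)=j+c_i$. Hence $d_i$ divides $\lev(J)-\omega_i$. As $i\le N_i$, this contradicts $\omega_i\in\Omega_{J,N_i}$.
\end{proof}

We turn to $p\ge1$. The case $p=1$, $q=2$ of the next result is noted, with a different argument, in \cite[Section 6]{AA24}.

\begin{proposition}\label{prop:large}
Let $1\le p<\infty$. The lattice $\TL_p[\XX]$ does not have a unique unconditional basis in the following cases.
\begin{enumerate}
\item $p\neq2$ and $\XX=\ell_q$ for some $0<q<\infty$.
\item $\XX$ is a Banach sequence space whose basis is symmetric and is not equivalent to that of $\ell_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Identify $z\in\TL_p[\XX]$ with the sequence of functions
\[
g_k=\sum_{\lev(J)=k}\abs{J}^{-1/p}z_J\chi_J,\quad k\ge0.
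\]
Thus $g_k$ is an arbitrary function of the first $k$ binary digits of $t$, and $\norm{z}$ is the quasi-norm of $(g_k)$ in $L_p(\XX(\ell_2))$. If $\XX$ is a Banach space, the map $(g_k)\mapsto(\int g_k)$ is a contractive projection onto a copy of $\XX(\ell_2)$. In particular, $\ell_2$ is complemented in $\TL_p$.

(i) Suppose first that $q\neq2$. By Lemma~\ref{lem:basic}(ii), every infinite set of unit vectors of $\TL_p[\ell_q]$ contains a sequence equivalent to the basis of $\ell_p$ or $\ell_q$. So $\ell_2\not\sqsubseteq\TL_p[\ell_q]$, although $\ell_2$ is complemented in a column. Lemma~\ref{lem:basic}(iv) applies.

If $q=2$ and $p>1$, the unconditionality of the Haar system gives $\TL_p[\ell_2]\simeq L_p(\ell_2)\simeq L_p\simeq\TL_p$. However, $\ell_2\sqsubseteq\TL_p[\ell_2]$ and $\ell_2\not\sqsubseteq\TL_p$.

If $q=2$ and $p=1$, let $\Lambda=\{2^k\colon k\ge0\}$, and let $\YY$ be the band of $\TL_1[\ell_2]$ spanned by the fibres whose level lies in $\Lambda$. Evaluate $g_k$ at the digits in positions $2^1,\dots,2^k$, and place the resulting function at level $2^k$. This embeds $\TL_1[\ell_2]$ isometrically in $\YY$. The conditional expectation with respect to the digits in positions $2^i$, $i\ge1$, is a contractive projection from $\YY$ onto the range. By Lemma~\ref{lem:basic}(iii), $\YY\simeq\TL_1[\ell_2]$. If these lattices were permutatively equivalent, Lemma~\ref{lem:labels} would provide $r$ such that, for every $w$, some $r$ translates of $\Lambda$ cover $\{0,\dots,w\}$. This is impossible, since each translate meets that set in at most $2+\log_2w$ points.

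(ii) If uniqueness held, Lemma~\ref{lem:basic}(iv) would give $\XX(\ell_2)\sqsubseteq\TL_p[\XX]$. Let $J(n,k)$ index the fibre that contains the image of $e_{n,k}$, where $k$ is the $\ell_2$-coordinate. For fixed $n$ these images span $\ell_2$, so only finitely many of them lie in any one fibre. By Lemma~\ref{lem:basic}(ii), $p=2$. Moreover, we can choose $k(n)$ recursively so that
\[
\abs{J(n+1,k(n+1))}\le\frac14\abs{J(n,k(n))}.
\]
By \eqref{eq:sparse}, $(e_{n,k(n)})_n$ is equivalent to the basis of $\ell_2$. It is also equivalent to the basis of $\XX$, a contradiction.
\end{proof}

\section{Proofs of the main results}\label{sect:proofs}\noindent
Theorem~\ref{thm:mixed} is part of Theorem~\ref{thm:two}. It remains to assemble the results on Hardy spaces.

\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
Sufficiency follows from Theorem~\ref{thm:AA} if $p<1$, and from the fact that $H_2(\DD,\ell_2)$ is a Hilbert space if $p=2$.

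Conversely, suppose that $H_p(\DD,\XX)$ has a unique unconditional basis. Renorm $\XX$ so that it becomes a sequence space with a symmetric basis. By Theorem~\ref{thm:necessary}, this basis is boundedly complete and $\TL_p[\XX]$ has a unique unconditional basis. If $p\ge1$, Proposition~\ref{prop:large} gives $\XX\simeq\ell_2$ and $p=2$.

Let $p<1$, and let $\YY$ be a sequence space isomorphic to $\XX$. Each fibre spans a complemented copy of $\XX$, so $\YY\sqsubseteq\TL_p[\XX]$ by Lemma~\ref{lem:basic}(iv). Since $\YY$ is locally convex, Lemma~\ref{lem:basic}(ii) shows that only finitely many fibres are involved. Thus $\YY\sqsubseteq\XX^N$ for some $N$. By symmetry, the bases of $\YY$ and $\XX$ are equivalent. So all the normalized unconditional bases of $\XX$ are equivalent. The same is true of the real span of the basis, because an unconditional basis of that space is also one of its complexification $\XX$.

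By the Lindenstrauss--Zippin theorem \cite{LZ}, the basis of $\XX$ is equivalent to that of $c_0$, $\ell_1$ or $\ell_2$. Bounded completeness excludes $c_0$, and Theorem~\ref{thm:ellone} excludes $\ell_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $q\ge1$ this is a case of Theorem~\ref{thm:symmetric}. For $q<1$, combine \eqref{eq:model} with Proposition~\ref{prop:small} if $p<1$, with Theorem~\ref{thm:two} if $p=2$, and with Proposition~\ref{prop:large}(i) otherwise.
\end{proof}

We have not been able to decide whether symmetry can be removed from Theorem~\ref{thm:symmetric}. For a Banach space $\XX$ with an unconditional basis, Theorem~\ref{thm:necessary} reduces that question to the study of the lattice $\TL_p[\XX]$.

\begin{thebibliography}{99}

\bibitem{AA22b} F. Albiac and J. L. Ansorena, \emph{On the permutative equivalence of squares of unconditional bases}, Adv. Math. \textbf{410} (2022), Paper No. 108695.

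\bibitem{AA22c} F. Albiac and J. L. Ansorena, \emph{Uniqueness of unconditional basis of infinite direct sums of quasi-Banach spaces}, Positivity \textbf{26} (2022), Paper No. 35.

\bibitem{AA24} F. Albiac and J. L. Ansorena, \emph{Isomorphisms between vector-valued $H_p$-spaces for $0<p\le1$ and uniqueness of unconditional structure}, arXiv:2409.04866.

\bibitem{AA26} F. Albiac and J. L. Ansorena, \emph{Unconditional structure of Banach spaces with few operators}, arXiv:2603.07324.

\bibitem{AAW} F. Albiac, J. L. Ansorena and P. Wojtaszczyk, \emph{Uniqueness of unconditional basis of $H_p(\TT)\oplus\ell_2$ and $H_p(\TT)\oplus\TL^{(2)}$ for $0<p<1$}, J. Funct. Anal. \textbf{283} (2022), Paper No. 109597.

\bibitem{AKL} F. Albiac, N. J. Kalton and C. Ler\'anoz, \emph{Uniqueness of the unconditional basis of $l_1(l_p)$ and $l_p(l_1)$, $0<p<1$}, Positivity \textbf{8} (2004), 443--454.

\bibitem{AL} F. Albiac and C. Ler\'anoz, \emph{Uniqueness of unconditional basis of $l_p(c_0)$ and $l_p(l_2)$, $0<p<1$}, Studia Math. \textbf{150} (2002), 35--52.

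\bibitem{Aldous} D. J. Aldous, \emph{Unconditional bases and martingales in $L_p(F)$}, Math. Proc. Cambridge Philos. Soc. \textbf{85} (1979), 117--123.

\bibitem{BCLT} J. Bourgain, P. G. Casazza, J. Lindenstrauss and L. Tzafriri, \emph{Banach spaces with a unique unconditional basis, up to permutation}, Mem. Amer. Math. Soc. \textbf{54} (1985), no. 322.

\bibitem{CK} P. G. Casazza and N. J. Kalton, \emph{Uniqueness of unconditional bases in Banach spaces}, Israel J. Math. \textbf{103} (1998), 141--175.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. \textbf{93} (1971), 107--115.

\bibitem{GC} J. Garc\'{\i}a-Cuerva, \emph{Weighted $H^p$ spaces}, Dissertationes Math. \textbf{162} (1979).

\bibitem{GCM} J. Garc\'{\i}a-Cuerva and J. M. Martell, \emph{Wavelet characterization of weighted spaces}, J. Geom. Anal. \textbf{11} (2001), 241--264.

\bibitem{Garling} D. J. H. Garling, \emph{On martingales with values in a complex Banach space}, Math. Proc. Cambridge Philos. Soc. \textbf{104} (1988), 399--406.

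\bibitem{K77} N. J. Kalton, \emph{Orlicz sequence spaces without local convexity}, Math. Proc. Cambridge Philos. Soc. \textbf{81} (1977), 253--277.

\bibitem{K84} N. J. Kalton, \emph{Convexity conditions for nonlocally convex lattices}, Glasgow Math. J. \textbf{25} (1984), 141--152.

\bibitem{KLW} N. J. Kalton, C. Ler\'anoz and P. Wojtaszczyk, \emph{Uniqueness of unconditional bases in quasi-Banach spaces with applications to Hardy spaces}, Israel J. Math. \textbf{72} (1990), 299--311.

\bibitem{LP} A. K. Lerner and C. P\'erez, \emph{A new characterization of the Muckenhoupt $A_p$ weights through an extension of the Lorentz--Shimogaki theorem}, Indiana Univ. Math. J. \textbf{56} (2007), 2697--2722.

\bibitem{LZ} J. Lindenstrauss and M. Zippin, \emph{Banach spaces with a unique unconditional basis}, J. Funct. Anal. \textbf{3} (1969), 115--125.

\bibitem{Meyer} Y. Meyer, \emph{Wavelets and operators}, Cambridge University Press, Cambridge, 1992.

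\bibitem{Rosenthal} H. P. Rosenthal, \emph{On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables}, Israel J. Math. \textbf{8} (1970), 273--303.

\bibitem{RdF} J. L. Rubio de Francia, \emph{Martingale and integral transforms of Banach space valued functions}, Probability and Banach spaces (Zaragoza, 1985), Lecture Notes in Math., vol. 1221, Springer, Berlin, 1986, 195--222.

\bibitem{W84} P. Wojtaszczyk, \emph{$H_p$-spaces, $p\le1$, and spline systems}, Studia Math. \textbf{77} (1984), 289--320.

\bibitem{W97} P. Wojtaszczyk, \emph{Uniqueness of unconditional bases in quasi-Banach spaces with applications to Hardy spaces, II}, Israel J. Math. \textbf{97} (1997), 253--280.

\bibitem{Wojtowicz} M. W\'ojtowicz, \emph{On the permutative equivalence of unconditional bases in $F$-spaces}, Funct. Approx. Comment. Math. \textbf{16} (1988), 51--54.

\end{thebibliography}
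\end{document}
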